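\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Landau damping to chimera states]{Landau damping to chimera states for the Kuramoto--Sakaguchi equation beyond the Ott--Antonsen manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the nonlinear asymptotic stability of chimera states in the kinetic Kuramoto--Sakaguchi equation for a ring of identical oscillators with cosine kernel. No Ott--Antonsen ansatz is imposed on the perturbation. Every small smooth perturbation of a spectrally stable chimera converges weakly to a translate of it, up to a collective phase that drifts at most logarithmically. The mean field relaxes at the non-integrable rate $t^{-1/2}$, and this rate is optimal. We verify the spectral condition on an open set of parameters of the Abrams--Strogatz model, so that the result is unconditional there.
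\end{abstract}

\maketitle

\section{Introduction}
When coupled oscillators fail to synchronize, the usual cause is the spread of their natural frequencies. For the kinetic Kuramoto model, Ha, Kim, Morales and Park \cite{HKMP} showed that identical, globally coupled oscillators concentrate at one phase whenever the initial density is $C^1$ and has nonzero order parameter. They also proved concentration for distributed frequencies at strong coupling, where Morales and Poyato \cite{MP} later obtained convergence to equilibrium. The conclusion of \cite{HKMP} names the existence and nonlinear stability of \emph{chimera states} among the matters that are not understood. In these states, discovered by Kuramoto and Battogtokh \cite{KB}, a ring of identical oscillators splits into a locked arc and a drifting arc. See \cite{O2,PA} for surveys.

Let $f(x,d\theta,t)$ be the probability distribution of the phase $\theta\in\T=\R/2\pi\mathbb Z$ at the site $x\in\T$. For the ring of Abrams and Strogatz \cite{AS1,AS2}, the Kuramoto--Sakaguchi (K-S) equation is
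\begin{equation}\label{KS}
\begin{cases}
\partial_tf+\partial_\theta(V[f]f)=0,\qquad G(x)=1+A\cos x,\\[2pt]
\displaystyle V[f]=\Delta-\frac1{2\pi}\iint G(x-x')\sin\Big(\theta-\theta'+\frac\pi2-\beta\Big)f(x',d\theta',t)\,dx'.
\end{cases}
\end{equation}
The parameters are $A>0$ and the phase lag $\frac\pi2-\beta$. The common frequency $\Delta$ only fixes a rotating frame.

Abrams and Strogatz found a branch of chimeras for small $A$ by a perturbation expansion. The later stability theory \cite{L,O1,O2,WOYM} works on the Ott--Antonsen manifold \cite{OA}, where every $f(x,\cdot,t)$ is a Poisson kernel, and so does the recent reduction \cite{MN}. It shows that the linearization has essential spectrum on the imaginary axis, and it locates the eigenvalues mostly by numerical computation. This manifold has infinite codimension, and for identical oscillators the constants of motion of \cite{WS} keep other solutions off it. In the model with two populations, leaving the manifold changes the long-time behavior of a chimera \cite{PR}. We know of no nonlinear stability theorem for a chimera of \eqref{KS} that admits perturbations off this manifold. The purpose of this paper is to prove one.

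The closest results are those of Dietert, Fernandez and G\'erard-Varet \cite{D,DFG} on partially locked states of globally coupled oscillators. There a smooth distribution of natural frequencies mixes the phases, and the perturbation of the field is integrable in time. In a chimera the only source of mixing is the self-generated frequency profile, which has a maximum at the center of the drifting arc. The harmonics of the distribution at that site emit a field of size $t^{-1/2}$. Neither this field nor its square is integrable, and it acts on two neutral modes.

We have three results. First, spectrally stable chimeras exist on an open set of parameters (Theorem \ref{T1}). Second, and this is the main one, every spectrally stable chimera is nonlinearly asymptotically stable for \eqref{KS}, with rate $t^{-1/2}$ (Theorem \ref{T2}). Third, the rate cannot be improved (Theorem \ref{T3}).

The proof shows that the field of size $t^{-1/2}$ carries neither the zero frequency nor the frequency of the central oscillators. The latter is screened by the collective response. A normal form then reduces the effect of the field to size $t^{-1}$, and the estimates close at this critical level. We borrow the M\"obius structure from \cite{MMS,WS}, the Volterra formulation from \cite{D,DFG}, and the scaling for small $A$ from \cite{AS1,AS2}. Our threshold expansions, normal form and complexification of monotone families follow ideas of \cite{JK}, \cite{Sh} and \cite{AK}, respectively.

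The paper is arranged as follows. Section \ref{S2} introduces chimeras and spectral stability, and Section \ref{S3} states the theorems. Section \ref{S4} constructs spectrally stable chimeras. Section \ref{S5} studies the characteristics in a slowly decaying field, and Section \ref{S6} proves the last two theorems. Section \ref{S7} lists remaining questions. Two longer proofs are postponed to the appendices.

\medskip
\noindent Notation: $\av F$ is the mean over $x\in\T$, and $G*F(x)=\av{G(x-\cdot)F}$. For a function of one complex variable, $F^\sharp(x)=\overline{F(\bar x)}$ and $\Re F=\frac12(F+F^\sharp)$. The constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, never depend on time or on the perturbation.

\section{Preliminaries}\label{S2}
In this section, we describe the characteristics, the chimeras and the linearized equation.

\subsection{Order parameters and M\"obius flows}
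The local order parameter and the mean field are
\[
z(x,t)=\int e^{i\theta}f(x,d\theta,t),\qquad H=e^{i\beta}G*z .
\]
Then $V[f]=\Delta-\re(He^{-i\theta})$, and along characteristics $w=e^{i\theta}$ solves
\begin{equation}\label{ric}
\dot w=i\Delta w-\tfrac i2\big(H+H^\sharp w^2\big).
\end{equation}
The usual contraction argument for $H$ gives a unique global solution of \eqref{KS} for every measurable family of initial probability measures. Since $H$ is a trigonometric polynomial, \eqref{ric} also makes sense for complex $x$. Its flow consists of M\"obius maps, which preserve the unit disc when $x$ is real. For $|z|\le1$, let $P_z$ be the probability measure with $\int e^{in\theta}P_z(d\theta)=z^n$ for $n\ge0$. It is a Poisson kernel if $|z|<1$ and a Dirac mass if $|z|=1$.

\begin{lemma}\label{contr}
Let $P=p_0(t)+p_1(t)w+p_2(t)w^2$ satisfy $\re(\bar wP)\le-\kappa<0$ on $|w|=1$. Then the flow $M_t$ of $\dot w=P$ maps the closed unit disc into itself, and $|M_t'(w)|\le e^{-\kappa t}/(1-|w|^2)$.
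\end{lemma}
\begin{proof}
The invariance is clear. The hypothesis says $\re p_1+|\bar p_0+p_2|\le-\kappa$, so
\[
\frac d{dt}\log\frac{|M_t'|}{1-|M_t|^2}=\frac{(1+|M_t|^2)\re p_1+2\re((\bar p_0+p_2)M_t)}{1-|M_t|^2}\le-\kappa.\qedhere
\]
\end{proof}

\subsection{Chimera states}
\begin{definition}\label{chim}
Let $\Delta>0$ and $H_*=c_0+c_1\cos x$, with $c_0>0$ and $c_1\in\mathbb C$. Suppose that $Q=\Delta^2-H_*H_*^\sharp$, as a polynomial in $\cos x$, has positive derivative on $[-1,1]$, and that $Q|_{x=\pi}<0<Q|_{x=0}$. Let $S=\sqrt Q$, taken in the closed first quadrant, and $z_*=H_*/(\Delta+S)$. If $H_*=e^{i\beta}G*z_*$, we call $f_*(x,\cdot)=P_{z_*(x)}$ a chimera.
\end{definition}
The point $z_*$ is an equilibrium of \eqref{ric} with multiplier $\lambda=iS$, so $f_*$ is stationary. Where $Q<0$ the oscillators are locked, and where $Q>0$ they drift with frequency $S$. The assumption on $Q$ implies $c_1\ne0$ and $z_*(0)\ne0$. We set
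\[
\Omega=S(0)>0,\qquad \mu=i\Omega-\lambda .
\]

For a small fixed $\eta\in(0,1)$, let
\[
\Sigma=\{k-i\tau\sin k:\ |k|\le\pi,\ 0\le\tau\le\eta\},\qquad \Gamma=\{k-i\eta\sin k:\ |k|\le\pi\}.
\]
Since $\im\cos(k-i\tau\sin k)=\sin k\sinh(\tau\sin k)$, we have $\im Q\ge c\tau\sin^2k$ for $0\le\tau\le2\eta$. Thus $S$ and $z_*$ extend to even continuous functions on $\Sigma$, holomorphic in its interior and near $\Gamma$, and $S\ne0$ on $\Gamma$. Their integrals over $\T$ can be moved to $\Gamma$, where odd functions still integrate to zero. Moreover,
\begin{equation}\label{mu}
|x|^2\lesssim\re\mu\le|\mu|\lesssim|x|^2\ \text{ on }\Gamma,\qquad \re\mu\ge c|ky|\ \text{ for }k+iy\in\Sigma\text{ near }0 .
\end{equation}
Write $q=p-i\Omega$. By \eqref{mu}, there is $\theta_0>0$ such that $|q+\mu|\ge c(|q|+|x|^2)$ for $x\in\Gamma$ and $|\arg q|\le\frac\pi2+\theta_0$. All expansions as $q\to0$ refer to this sector.

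\begin{lemma}\label{thr}
Let $\mathcal C_F(p)=\int_\Gamma F\,dx/(p-\lambda)$. If $|F|\le|x|^2$, then $\mathcal C_F=C_F+O(|q|^{1/2})$ with a constant $C_F=O(1)$, uniformly in $F$. If $F$ is smooth and even, then $\mathcal C_F=c_*F(0)q^{-1/2}+C_F+O(|q|^{1/2})$, where $c_*\ne0$ is independent of $F$.
\end{lemma}
\begin{proof}
The first claim follows by integrating $|F|\,|(q+\mu)^{-1}-\mu^{-1}|\lesssim|q|/(|q|+|x|^2)$. It reduces the second to $F=1$ and to a short arc of $\Gamma$ around $0$, on which $\mu=\mu_0x^2+O(x^4)$. The integral of $(q+\mu_0x^2)^{-1}$ is $\pi(\mu_0q)^{-1/2}$ plus an analytic function. The difference $(q+\mu)^{-1}-(q+\mu_0x^2)^{-1}$ is bounded, and it differs from its value at $q=0$ by $O(|q|/(|q|+|x|^2))$.
\end{proof}

\subsection{The linearized equation}
We identify the complex trigonometric polynomials of degree at most one with $\R^6$. The even part has the basis $1,i,\cos x,i\cos x$, and the odd part has the basis $\sin x,i\sin x$. Superscripts $e$ and $o$ refer to these parts. Linearizing \eqref{ric} gives a Volterra equation for the perturbation of $H$, whose kernel is the real matrix
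\[
K(t)h=e^{i\beta}G*\Big(-\tfrac i2e^{\lambda t}(h+z_*^2h^\sharp)\Big).
\]
It preserves parity. Let $\widehat K(p)$ be its Laplace transform, and put
\[
\D^e=\det(I-\widehat K^e),\qquad \D^o=\det(I-\widehat K^o).
\]
The entries of $\widehat K$ have the form $\Re\,\mathcal C_F$. They are holomorphic outside $\lambda(\Gamma)\cup\overline{\lambda(\Gamma)}$, a set that meets $\{\re p\ge0\}$ only at the \emph{thresholds} $\pm i\Omega$. By Lemma \ref{thr}, the coefficient of $q^{-1/2}$ has rank at most one in the even block and vanishes in the odd block. Hence
\begin{equation}\label{dexp}
\D^e=q^{-1/2}\big(d^e+O(|q|^{1/2})\big),\qquad \D^o=d^o+O(|q|^{1/2}).
\end{equation}

Let $\Xi(p)\in\mathbb C^4$ be the Laplace transform of the coordinates of $e^{i\beta}G*(-iz_*e^{\lambda t})$. We have $H_*+z_*^2H_*^\sharp=2\Delta z_*$ and $H_*-z_*^2H_*^\sharp=2Sz_*$. With $J=H_*'$, we also have $\lambda z_*'=\frac i2(J+z_*^2J^\sharp)$. These relations give
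\begin{equation}\label{sym}
\widehat KH_*=\Delta\Xi,\qquad (I-\widehat K)(iH_*)=-p\,\Xi,\qquad (I-\widehat K(0))J=0 .
\end{equation}
Thus both determinants vanish at $p=0$, because of the rotation and translation symmetries.

\begin{definition}
A chimera is spectrally stable if $d^ed^o\ne0$ and if the only zero of each of $\D^e$ and $\D^o$ in $\{\re p\ge0\}$ is a simple zero at $p=0$.
\end{definition}

\section{Discussion of the main results}\label{S3}
In this section, we state the three theorems.

\subsection{Existence of spectrally stable chimeras}
\begin{theorem}\label{T1}
There is $\beta_*>0$ with the following property. For every compact interval $I\subset(0,\beta_*)$ there is $A_I>0$ such that, if $0<A<A_I$ and $\beta/A\in I$, then \eqref{KS} has a spectrally stable chimera for a suitable $\Delta$.
\end{theorem}
These states lie on the branch of \cite{AS1,AS2}. The proof is in Section \ref{S4}.

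\subsection{Nonlinear stability}
We consider initial probability measures
\begin{equation}\label{data}
f_0(x,d\theta)=(1-a(x))P_{z_*(x)e^{\xi(x)}}(d\theta)+g(x,\theta)\,d\theta,\qquad a=\int g\,d\theta,\quad \re\xi\le0,
\end{equation}
and we put $\e=\|\xi\|_{C^5(\T)}+\|g\|_{C^5(\T^2)}$. The function $\xi$ displaces and broadens the distribution, including the Dirac masses of the locked arc. The function $g$ redistributes oscillators over all phases, including the unstable equilibria of the locked arc. Every smooth perturbation supported inside the drifting arc has this form.

\begin{theorem}\label{T2}
Let $f_*$ be a spectrally stable chimera, for any $A$ and $\beta$. There are $\e_0,C>0$ such that the following holds for the solution with data \eqref{data}, if $\e\le\e_0$. There are $s\in\R$ and a Lipschitz function $\vartheta$, with $|s|\le C\e$, $\vartheta(0)=0$ and $|\dot\vartheta|\le C\e/(1+t)$, such that
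\begin{equation}\label{main}
\sup_x\big|e^{-i\vartheta(t)}H(x+s,t)-H_*(x)\big|\le\frac{C\e}{\sqrt{1+t}},\qquad t\ge0 .
\end{equation}
Moreover, $\tilde f(x,\cdot,t)=f(x+s,\cdot+\vartheta(t),t)$ converges weakly to $f_*$ on $\T^2$: for all integers $j,n$,
\[
\Big|\iint e^{ijx+in\theta}(\tilde f-f_*)(x,d\theta,t)\,dx\Big|\le\frac{C_{j,n}\e}{\sqrt{1+t}}.
\]
\end{theorem}

\subsection{Optimality of the rate}
\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, there is $C'$ such that, if
\begin{equation}\label{gen}
\bigg|\int\Big(\frac{e^{i\theta}-z_*(0)}{1-\overline{z_*(0)}e^{i\theta}}\Big)^2g(0,\theta)\,d\theta\bigg|>C'\e^2,
\end{equation}
then the left side of \eqref{main} is not $o(t^{-1/2})$ for any $s$ and any $\vartheta$ with $\dot\vartheta=O(1/t)$.
\end{theorem}
Condition \eqref{gen} holds for all small multiples of any fixed $(\xi,g)$ outside a subspace of codimension two. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S6}.

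\section{Existence of spectrally stable chimeras}\label{S4}
In this section, we construct the branch, compute the determinants as $A\to0$, and locate their zeros. Notation introduced here is used only here.

\subsection{The branch}
For $0<\nu<2$, we seek a chimera with
\[
H_*=c_0\big(1-A^2(\kappa+i\tilde\kappa)\cos x\big),\qquad \Delta=c_0\big(1+A^2\kappa(1-\nu)\big),\qquad\kappa>0 .
\]
Then $S=c_0A\zeta$, where $\zeta^2=2\kappa(1-\nu+\cos x)+O(A^2)$. The function $z_*=1-A\zeta+O(A^2)$ does not depend on $c_0$. Self-consistency amounts to
\[
c_0e^{-i\beta}=\av{z_*},\qquad(\kappa+i\tilde\kappa)\av{z_*}=-A^{-1}\av{z_*\cos x}.
\]
The first equation defines $c_0$ and $\beta$. Computing the means on $\Gamma$ shows that the second is analytic in $(A,\nu,\kappa,\tilde\kappa)$, also at $A=0$, where it reads $\kappa+i\tilde\kappa=\av{\zeta\cos x}$. This has a solution with
\[
\kappa=2\av{(1-\nu+\cos x)_+^{1/2}\cos x}^2,
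\]
the mean being positive. The Jacobian in $(\kappa,\tilde\kappa)$ is triangular with diagonal $(\frac12,1)$. The implicit function theorem gives a chimera for small $A>0$, uniformly for $\nu$ in compact subsets of $(0,2)$.

At $A=0$, write $\zeta=r+iu$ for real $x$. Thus $r,u\ge0$, $ru=0$ and $\kappa=\av{r\cos x}$. We have
\begin{equation}\label{beta}
\beta/A=\beta_1(\nu)+O(A),\qquad\beta_1=\av u .
\end{equation}
As $\nu\to0$, we have $\sqrt\kappa\to4/(3\pi)$, and $\beta_1$ is comparable to $u_0^2$, where $u_0=\max u=\sqrt{2\kappa\nu}$.

\subsection{The limiting determinants}
Put $p=c_0A\Lambda$. At $A=0$, define
\begin{align*}
R_j&=\Re\av{\frac{-i\cos^jx}{\Lambda-i\zeta}}=\av{\frac{r\cos^jx}{\Lambda^2+r^2}},\\
N_j&=\Re\av{\frac{\cos^jx}{\Lambda-i\zeta}}=\av{\frac{(\Lambda+u)\cos^jx}{(\Lambda+u)^2+r^2}}.
\end{align*}
Convergence of determinants will mean two things. It is locally uniform near $\{\re\Lambda\ge0\}\cup\{\infty\}$ away from the thresholds. At the thresholds, the expansions \eqref{dexp}, written in $\Lambda$, hold uniformly and their leading constants converge.

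\begin{lemma}\label{lim}
As $A\to0$, locally uniformly in $\nu\in(0,2)$,
\[
\D^o\to D_\nu:=1-\av{\frac{r\sin^2x}{\Lambda^2+r^2}},\qquad \D^e\to\frac{\Lambda W_\nu}{2\kappa},\quad W_\nu:=\kappa N_0+(\Lambda-\beta_1)R_1 .
\]
\end{lemma}
\begin{proof}
Since $1-z_*^2=O(A)$, we have $\widehat K(i\sin x)\to0$, which gives the odd limit. Let $L=I-\widehat K^e$. The vectors $H_*,iH_*,\cos x,i\cos x$ have determinant $c_0^2$, so \eqref{sym} gives
\[
c_0^2\,\D^e=-p\det[H_*,\ \Xi,\ L\cos x,\ L(i\cos x)].
\]
Multiply the first two rows by $A$ and divide the first column by $A$. Then $\D^e$ equals $-\Lambda/c_0$ times the determinant of a matrix which tends to
\[
\begin{pmatrix}1&R_0&-R_1&0\\0&-N_0&N_1&0\\0&R_1&1-R_2&0\\0&-N_1&N_2&1\end{pmatrix}.
\]
Each entry is a constant plus $\Re\int_\Gamma F\,dx/(\Lambda-i\zeta)$, with $F$ and $\zeta$ smooth in $A\ge0$. The second column vanishes at infinity, and the singular part still has rank at most one. Thus the proof of Lemma \ref{thr} gives convergence in the stated sense, to $\Lambda(N_0(1-R_2)+N_1R_1)$. Finally, we eliminate $R_2$ and $N_1$ by
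\[
(\Lambda^2+2\kappa(1-\nu))R_1+2\kappa R_2=\kappa,\qquad(\Lambda^2+2\kappa(1-\nu))N_0+2\kappa N_1=\Lambda-\beta_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{oddspec}
For $0<\nu<2$, the only zero of $D_\nu$ in $\{\re\Lambda\ge0\}$, thresholds included, is a simple zero at $0$.
\end{lemma}
\begin{proof}
Since $rr'=-\kappa\sin x$ on the drifting arc, integration by parts gives $D_\nu(0)=1-\av{r\cos x}/\kappa=0$. The function $D_\nu$ increases on $(0,\infty)$, and it is nonreal when $\Lambda^2$ is nonreal. For $\tau\ge\max r$ we have $D_\nu(i\tau)\ge1$. On $(0,\max r)$ the law of $r$ has the density $n(r)=r/(\pi\kappa|\sin x|)$. Hence, for $\tau$ in this interval, the Plemelj formula gives $\im D_\nu(i\tau)=\tau|\sin x|/(2\kappa)$, where $r(x)=\tau$. This is nonzero, and comparable to $\tau$ as $\tau\to0$.
\end{proof}

\begin{lemma}\label{evenspec}
There is $\nu_*>0$ such that, for $0<\nu\le\nu_*$, the function $W_\nu$ has no zero in $\{\re\Lambda\ge0\}$ and is unbounded at the thresholds.
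\end{lemma}
\begin{proof}
$\bullet$ Step A ($\nu=0$). Here $r=2\sqrt\kappa\,y$ with $y=\cos(x/2)$. Put $\Lambda=2\sqrt\kappa\,l$ and $\sigma=\sqrt{1+l^2}$. From
\[
\av y=\frac2\pi,\qquad\av{\frac1{l^2+y^2}}=\frac1{l\sigma},\qquad\av{\frac y{l^2+y^2}}=\frac2{\pi\sigma}\log\frac{1+\sigma}l
\]
we obtain
\[
W_0=\frac l2\av{\frac{\sqrt\kappa+4y^3-2y}{l^2+y^2}}=\frac{2\,\Theta(l)}{\pi\sigma},\quad\Theta=\frac13+2l\sigma-l(1+2l^2)\log\frac{1+\sigma}l .
\]
The function $\Theta$ is continuous on the closed right half-plane, with $\Theta(0)=\frac13$ and $\Theta(\infty)=\frac23$. We claim that $\Theta(i\tau)\notin(-\infty,0]$ for $\tau>0$. If $\tau=1/\sin\psi$ with $0<\psi\le\frac\pi2$, then
\[
\Theta(i\tau)=\frac13+\frac{(1+\cos^2\psi)\psi-2\cos\psi\sin\psi}{\sin^3\psi}>\frac13 .
\]
If $0<\tau<1$, then
\[
\Theta(i\tau)=\frac13-\frac\pi2\tau(1-2\tau^2)+i\tau\sigma\Big(2-(1-2\tau^2)\frac{\operatorname{artanh}\sigma}\sigma\Big).
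\]
The real part decreases on $[0,0.23]$, and it is positive there since $\frac\pi2(0.23)(0.8942)<0.324$. The last bracket is positive for $\tau\ge2^{-1/2}$ and increases on $(0,2^{-1/2}]$. At $\tau=0.23$ we have $\sigma>0.973$ and $\operatorname{artanh}\sigma<\log8.6<2.16$, while $(0.8942)(2.16)<2(0.973)$. So the imaginary part is positive on $[0.23,1)$. This proves the claim. By conjugation symmetry and the argument principle, $\Theta$ has no zero in the closed half-plane. The factor $1/\sigma$ makes $W_0$ unbounded at the thresholds.

$\bullet$ Step B (small $\Lambda$). We find $\Lambda_0>0$ such that $W_\nu\ne0$ for $|\Lambda|\le\Lambda_0$ and all small $\nu>0$. For $\re\Lambda>0$,
\[
N_0=\int\frac{\Lambda\,n(r)}{\Lambda^2+r^2}\,dr+\av{\frac{1_{u>0}}{\Lambda+u}},
\]
and both integrands have nonnegative real part. If $|\Lambda|\le2u_0$, the second term has real part at least $\beta_1/(9u_0^2)\ge c$. Suppose $|\Lambda|\ge2u_0$. Since $\kappa\sin^2x\le2\kappa(1+\cos x)=u_0^2+r^2$ on the drifting arc, we have $n\ge c$ on $[|\Lambda|/2,2|\Lambda|]$. The integral of $\re\frac\Lambda{\Lambda^2+r^2}$ over this interval depends only on $\arg\Lambda$. It is positive and tends to $\frac\pi2$ at the imaginary axis. Thus $\re N_0\ge c$ in both cases.

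We estimate $R_1$ on $\Gamma$. Where $|k|\le\frac\pi2$, $|\zeta|$ is bounded below and the integrand is bounded. Elsewhere, put $k'=\pi-|k|$. Then $\im\zeta^2\ge ck'^2$ and $|\zeta^2+u_0^2|\lesssim k'^2$. These imply $\im\zeta\gtrsim k'+u_0\gtrsim|\zeta|$, and hence $|\Lambda-i\zeta|\gtrsim|\Lambda|+k'+u_0$. Therefore
\[
|(\Lambda-\beta_1)R_1|\lesssim(|\Lambda|+u_0)\log\frac1{|\Lambda|+u_0}.
\]
So $\re W_\nu\ge c$ when $\Lambda_0$ and $\nu$ are small.

$\bullet$ Step C. As $\nu\to0$, $\zeta$ converges uniformly on $\Gamma$, and smoothly away from $x=\pm\pi$, where its limit is zero. Hence $\Lambda W_\nu\to\Lambda W_0$ on $|\Lambda|\ge\Lambda_0$, in the sense of Lemma \ref{lim}. Step A completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\beta_*=\beta_1(\nu_*)$, and choose $\nu_1\in(0,\nu_*)$ with $\beta_1(\nu_1)<\min I$. By \eqref{beta}, for small $A$ the values of $\beta/A$ on $[\nu_1,\nu_*]$ cover $I$. By Lemmas \ref{lim}--\ref{evenspec} and Hurwitz's theorem, for small $A$ and all these $\nu$ we have $d^ed^o\ne0$. Also, each determinant has exactly one zero near $0$ and no other in the closed right half-plane. By \eqref{sym}, that zero is $0$. \qed

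\section{Dynamics of the characteristics}\label{S5}
In this section, we assume a bound on the field and deduce bounds on the distribution. From now on the initial time is $t=1$.

\subsection{A framework}
Let $\vartheta$ solve $\dot\vartheta=\im(e^{-i\vartheta}\av H)$ with $\vartheta(1)=0$. For $|s|\le s_0$, where $s_0$ is small and fixed, put
\[
m=m_s(t)=e^{-i\vartheta(t)}H(\cdot+s,t)-H_*=m^e+m^o .
\]
For a function $h$ on $[1,T]$, define
\[
|h|_T=\sup_t t^{1/2}|h(t)|+\max_{j=0,\pm1}\ \sup_{t\le t'\le\min(T,t+\sqrt t)}t^{1/2}\Big|\int_t^{t'}e^{ij\Omega\tau}h(\tau)\,d\tau\Big| .
\]
The second term measures the absence of the frequencies $0$ and $\pm\Omega$. Note that $|h|_T\lesssim\sup t|h(t)|$. Our standing assumption is
\begin{equation}\label{H}
\|m\|_T:=|m^e|_T+\sup_{t\le T}t^{3/4}|m^o(t)|\le\delta,\qquad\e\le\delta\ll1.\tag{$\mathcal H$}
\end{equation}
Since $m(1)=sJ+O(s^2+\e)$, it implies $|s|\lesssim\delta$. We write
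\[
\delta_1=\delta^2+\e,\qquad\omega_0=(1+|x|^2t)^{-1},\qquad\omega=\omega_0+t^{-1/2}.
\]
We will often use $\int_\Gamma\omega\,|dx|\lesssim t^{-1/2}$ and $|x|^2\omega_0\le t^{-1}$.

The measure $\tilde f=f(\cdot+s,\cdot+\vartheta,t)$ is transported by \eqref{ric}, with $H=H_*+m$ and with $\Delta-\im\av m$ in place of $\Delta$. For $x$ near $\Gamma$, put $z^\dagger=H_*^\sharp/(\Delta+S)$ and
\[
v=\frac{w-z_*}{1-z^\dagger w},\qquad w=z_*+U(x,v),\qquad U=\sum_{n\ge1}u_nv^n,\quad u_n=\frac{2S}{\Delta+S}(-z^\dagger)^{n-1}.
\]
This sends the two stationary equilibria to $0$ and $\infty$. For real $x$ near $0$ it is an automorphism of the unit disc. The characteristics become
\begin{equation}\label{v}
\dot v=\lambda v+m\cdot B(x,v),\qquad B=b_0+b_1v+b_2v^2 .
\end{equation}
The $b_j$ are holomorphic in $x$. Their components $b^e_j$ are even and their components $b^o_j$ are odd.

Fix a small $x_0>0$, and a smooth cutoff $\chi$ which equals $1$ near $0$ and is supported in $(-x_0,x_0)$. In the variable $v=e^{i\psi}$, the signed measure $\chi(x)(f_0-f_*)(x+s,\cdot)$ has a density $\varrho(x,\psi)$. This density has zero mean in $\psi$, and $\|\varrho\|_{C^5}\lesssim\e$. We extend it to $x=k+iy$ by
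\begin{equation}\label{ext}
\varrho(k+iy,\psi)=\sum_{j\le4}\partial_k^j\varrho(k,\psi)\frac{(iy)^j}{j!},\qquad\text{so that }|\bar\partial\varrho|\lesssim\e y^4 .
\end{equation}
Let $v^\psi(x,t)$ solve \eqref{v} with initial value $e^{i\psi}$. Let $v^\circ(x,t)$ be the solution that starts from $w=z_*(x+s)$. Thus
\begin{equation}\label{vinit}
v^\circ(\cdot,1)=s\,n_*+O(s^2)\ \text{ in }C^1,\qquad n_*=z_*'/u_1,
\end{equation}
and $n_*$ is odd. The distribution at $x\in\Gamma$ will be represented by the functional
\[
\E_xF=F(v^\circ(x,t))+\int F(v^\psi(x,t))\,\varrho(x,\psi)\,d\psi .
\]

\subsection{A normal form}
For $j=0,1,2$ there is a decomposition
\begin{equation}\label{dec}
m^e=\dot\gamma_j+i(j-1)\Omega\gamma_j+\rho_j,\qquad|\gamma_j|\lesssim\delta t^{-1/2},\quad|\rho_j|\lesssim\delta t^{-1},\quad\gamma_j(1)=0 .
\end{equation}
Indeed, extend $m^e$ by zero beyond $T$, and put $t_1=1$ and $t_{n+1}=t_n+\sqrt{t_n}$. On $[t_n,t_{n+1})$, let $e^{i(j-1)\Omega t}\rho_j$ be the average of $e^{i(j-1)\Omega t}m^e$. Then $\gamma_j$ vanishes at every $t_n$, and \eqref{H} gives the bounds.

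Let $X=\sum_{j=0}^2(\gamma_j\cdot b_j^e)v^j$. Along \eqref{v},
\begin{equation}\label{nf}
(\partial_t-\lambda)(v-X)=\mathcal N:=m^o\cdot B^o+\sum_{j=0}^2\big(\rho_j+(j-1)\mu\gamma_j\big)\cdot b_j^e\,v^j-(\partial_vX)\,m\cdot B .
\end{equation}
For bounded $v$, the map $v\mapsto v-X$ is $O(\delta)$-close to the identity in $C^1$. Since $|x|t^{-3/4}\le t^{-1}+|x|^2t^{-1/2}$, we also have
\begin{equation}\label{nb}
\begin{gathered}
|\mathcal N|+|\partial_v\mathcal N|\lesssim\delta(t^{-1}+|x|^2t^{-1/2}),\qquad|\mathcal N(x,v)-\mathcal N(0,v)|\lesssim\delta|x|t^{-1/2},\\
|\mathcal N(x,v)-\mathcal N(-x,v)|\lesssim\delta|x|t^{-3/4}.
\end{gathered}
\end{equation}

\begin{lemma}\label{part}
Assume \eqref{H}, and let $v$ be $v^\circ$ or $v^\psi$. If $x\in\Gamma$, or if $|x|\le3x_0$ and $|x|^2t\le9$, then
\begin{equation}\label{pa}
|v(x,t)-e^{-\mu(x)(t-1)}v(0,t)|\lesssim\delta\min(|x|\sqrt t,\omega).
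\end{equation}
Moreover, for $x\in\Gamma$,
\begin{equation}\label{pb}
|v^\psi-v^\circ|\lesssim e^{-c|x|^2t},\qquad|v(x,t)-v(-x,t)|\lesssim\delta|x|t^{1/4}\omega_0 .
\end{equation}
\end{lemma}
\begin{proof}
The site $0$ is real, so $|v(0,t)|\le1$. In the stated range, $|e^{-\mu(t-1)}|$ is bounded by a constant $C_0$. We may assume $|v|\le C_0+1$, since \eqref{pa} improves this bound. Put
\[
d=(v-X)(x,t)-e^{-\mu(x)(t-1)}(v-X)(0,t),\qquad|d(1)|\lesssim\delta|x| .
\]
If $|x|^2t\le9$, then $|v(x,t)-v(0,t)|\lesssim|d|+|x|\sqrt t$, and \eqref{nb} gives
\[
|\dot d-\lambda d|\lesssim\delta t^{-1}|d|+\delta|x|t^{-1/2}.
\]
Since $\re\lambda\lesssim|x|^2$ and $\delta$ is small, Gronwall's inequality yields $|d|\lesssim\delta|x|\sqrt t$.

Now let $x\in\Gamma$ and $t\ge t_x=\max(1,9|x|^{-2})$. We have $|d(t_x)|\lesssim\delta$, so
\[
|d(t)|\lesssim\delta e^{-c|x|^2t}+\delta\int_{t_x}^te^{-c|x|^2(t-\tau)}(\tau^{-1}+|x|^2\tau^{-1/2})\,d\tau\lesssim\delta\omega .
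\]
The terms $X$ in $d$ contribute $O(\delta|x|\sqrt t)$ in the first range and $O(\delta t^{-1/2})$ in the second. This proves \eqref{pa}.

For $t\ge t_x$ we have $|\partial_v\mathcal N|\lesssim\delta|x|^2$, so two solutions approach each other at the rate $c|x|^2$. This gives the first bound in \eqref{pb}. Finally, $X$ and $\lambda$ are even in $x$. Thus \eqref{nb} bounds $|v(x,t)-v(-x,t)|$ by a constant times
\[
\delta|x|\Big(t^{C\delta}e^{-c|x|^2t}+\int_1^t(t/\tau)^{C\delta}e^{-c|x|^2(t-\tau)}\tau^{-3/4}d\tau\Big)\lesssim\delta|x|t^{1/4}\omega_0.\qedhere
\]
\end{proof}

\subsection{Estimates on the moments}
Let $\mathbb D_x$ be the disc about $0$ of radius $1+r_0$ if $|\re x|\le x_0$, and of radius $r_0$ otherwise. Since $|z^\dagger(0)|<1$, we can choose $x_0$ and $r_0$ so that $|z^\dagger v|\le1-c$ on $\mathbb D_x$. This holds for $x\in\Gamma$ and for $|x|\le3x_0$.

\begin{lemma}\label{rep}
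Assume \eqref{H}, and $|v^\circ(0,\cdot)|\le r_0/4$ on $[1,t]$. For a trigonometric polynomial $\varphi$ and a polynomial $F$,
\[
\int_\T\varphi\int F(e^{i\theta})\tilde f(x,d\theta,t)\,dx=\int_\Gamma\varphi\,\E_x[F(z_*+U)]\,dx+O(\e t^{-2}).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{AppA}.
\end{proof}

The field is not integrable, so \eqref{v} alone does not keep $v^\circ(0,t)$ small. Self-consistency does.

\begin{lemma}\label{amp}
Under \eqref{H}, $|v^\circ(x,t)|\lesssim\delta\omega$ on $\Gamma\times[1,T]$.
\end{lemma}
\begin{proof}
By \eqref{pa}, it suffices to bound $\alpha(t)=v^\circ(0,t)$ by $C\delta$. As long as $|\alpha|\le r_0/4$, Lemma \ref{rep} gives
\[
\int_\Gamma\E_xU\,dx=2\pi e^{-i\beta}\av m+O(\e t^{-2})=O(\delta t^{-1/2}).
\]
By Lemma \ref{part} and $\int\varrho\,d\psi=0$,
\[
\E_xU=\alpha u_1e^{-\mu(t-1)}+O\big(|\alpha|^2e^{-c|x|^2t}+\delta\omega\big).
\]
Laplace's method gives $|\int_\Gamma u_1e^{-\mu(t-1)}dx|\ge ct^{-1/2}$ for $t\ge t_0$, where $t_0$ is fixed. Hence $|\alpha|\lesssim\delta+|\alpha|^2$ for $t\ge t_0$. For $t\le t_0$, \eqref{v} gives $|\alpha|\lesssim\delta$. The claim follows by continuity.
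\end{proof}

\begin{lemma}\label{mom}
Assume \eqref{H}. Let $x\in\Gamma$, and let $F$ be holomorphic on $\mathbb D_x$ with $|F|\le1$ and $F(0)=0$. Then
\[
|\E_xF|\lesssim\delta\omega,\qquad|\E_xF-\E_{-x}F|\lesssim\delta|x|t^{1/4}\omega_0 .
\]
If also $F'(0)=0$, both bounds hold with $\delta_1\omega$ in place of $\delta$. The moments $Y_n=\E_xv^n$, $n\le3$, satisfy $|Y_n(x,t)-Y_n(0,t)|\lesssim\delta|x|\sqrt t$.
\end{lemma}
\begin{proof}
Write $\E_xF=F(v^\circ)+\int(F(v^\psi)-F(v^\circ))\varrho\,d\psi$, and apply \eqref{pb}. We have $|v^\circ|\lesssim\delta\omega$ and $|v^\psi|\lesssim\omega$. If $F'(0)=0$, we also have $|F'(v)|\lesssim|v|$. Replacing $\varrho(x,\cdot)$ by $\varrho(-x,\cdot)$ or $\varrho(0,\cdot)$ costs $\e|x|e^{-c|x|^2t}\lesssim\e|x|\omega_0^2$. For the last claim, \eqref{pa} and Lemma \ref{amp} bound $|v(x,t)-v(0,t)|$ by $C\delta|x|\sqrt t$ for $v^\circ$, and by $C|x|\sqrt t$ for $v^\psi$.
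\end{proof}

An \emph{observable} is a power series $F=\sum_{n\ge1}F_n(x)v^n$ which converges, together with its $x$-derivative, uniformly on a neighborhood of $\overline{\mathbb D_x}$ for $x\in\Gamma$. We put $I[F](t)=\int_\Gamma\E_xF\,dx$. Then $|I[F]|\lesssim\delta t^{-1/2}$, and $|I[F]|\lesssim\delta_1t^{-1/2}$ if $F_1=0$. Also,
\begin{equation}\label{dI}
\tfrac d{dt}I[F]=I[\lambda v\,\partial_vF]+m\cdot\int_\Gamma F_1b_0\,dx+m\cdot I[B\,\partial_vF-F_1b_0].
\end{equation}
Let $\varphi=(\varphi^e,\varphi^o)$ be the vector of trigonometric polynomials such that $\re\int_\T\varphi u\,dx$ gives the coordinates of $e^{i\beta}G*u$. By Lemmas \ref{rep} and \ref{amp},
\begin{equation}\label{sc}
m=\re I[\varphi U]+O(\e t^{-2}).
\end{equation}

\section{Relaxation of the order parameter}\label{S6}
In this section, we improve \eqref{H} and prove Theorems \ref{T2} and \ref{T3}. The chimera is assumed spectrally stable.

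\subsection{Linear estimates}
The linear part of \eqref{v} and \eqref{sc} has the block diagonal kernel
\[
\mathcal K(t)=\re\int_\Gamma\varphi u_1e^{\lambda t}b_0^{\mathsf T}dx .
\]
For a function $F$ on $\Gamma$, put $[F]=|F(0)|+\sup|x|^{-1/2}|F(x)-F(0)|$. Here and below, $*$ is convolution in time.

\begin{lemma}\label{lin}
The solution of $h=\mathcal K*h+h_0$ is $h=h_0+\mathcal R*h_0$, where
\[
|\mathcal R^e(t)|+|\mathcal R^o(t)-\Pi|\lesssim(1+t)^{-3/2}
\]
and $\Pi$ is a constant matrix with range $\R J$. In the even block, the solution $\mathcal T(t)F$ with forcing $h_0=\re\int_\Gamma\varphi^eu_1e^{\lambda t}F\,dx$, $t\ge0$, satisfies
\[
|\mathcal T(t)F|\lesssim\min\big\{(1+t)^{-1/2}\|F\|_{L^1(\Gamma)},\ (1+t)^{-5/4}[F]\big\}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{AppB}.
\end{proof}
The forcing in the last estimate decays only like $t^{-1/2}$, even for smooth $F$. The faster decay of the solution is the screening mentioned in the introduction.

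We now apply the normal form to the nonlinear terms only. Put $X_+=X-\gamma_0\cdot b_0^e$. By \eqref{nf},
\begin{equation}\label{duh}
Y_1(t)=\E_xX_++e^{\lambda(t-1)}Y_1(1)+\int_1^te^{\lambda(t-\tau)}(m\cdot b_0+\alpha_0+Z)\,d\tau,
\end{equation}
where
\[
Z=m^o\cdot(b_1^oY_1+b_2^oY_2)+\mu(\gamma_2\cdot b_2^e)Y_2+\sum_{n=1}^3\alpha_nY_n .
\]
Here $\alpha_n(x,t)$ is the coefficient of $v^n$ in $\sum_{j=1}^2(\rho_j\cdot b_j^e)v^j-(\partial_vX)m\cdot B$. In $C^1(\Gamma)$ we have
\[
\alpha_0=O(\delta^2/t),\qquad\alpha_n=O(\delta/t),\qquad Y_1(1)=s\,n_*+O(\delta_1).
\]
The odd part of each $\alpha_n$ is $O(\delta^2|x|t^{-5/4})$.

\begin{lemma}\label{Z}
Under \eqref{H},
\[
[Z]\lesssim\delta^2t^{-3/4},\qquad\|Z^{\rm even}\|_{L^1(\Gamma)}\lesssim\delta^2t^{-3/2},\qquad|(\alpha_0+Z)^{\rm odd}|\lesssim\delta^2|x|t^{-3/4}\omega .
\]
\end{lemma}
\begin{proof}
We apply Lemma \ref{mom} to the three terms of $Z$. The first is $O(\delta^2|x|t^{-3/4}\omega)$. Its even part involves only the odd parts of the moments, so it is $O(\delta^2|x|^2t^{-1/2}\omega_0)=O(\delta^2t^{-3/2})$.

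The second is $O(\delta^2|x|^2t^{-1/2}\omega^2)=O(\delta^2\min(t^{-3/2},|x|t^{-1}))$. Its odd part is $O(\delta^2|x|^3t^{-1/4}\omega_0)=O(\delta^2|x|t^{-5/4})$.

For the third, we use $[Y_n]\lesssim\delta t^{1/4}$, $\|Y_n\|_{L^1}\lesssim\delta t^{-1/2}$ and $|Y_n^{\rm odd}|\lesssim\delta|x|t^{1/4}\omega_0$.
\end{proof}

\subsection{The even part of the field}
\begin{proposition}\label{even}
Under \eqref{H}, $|m^e|_T\lesssim\delta_1$.
\end{proposition}
\begin{proof}
Let $U_2=U-u_1v$. We have $|I[\varphi^eu_1X_+]|\lesssim\delta^2/t$. Thus \eqref{sc}, \eqref{duh} and Lemma \ref{lin} give
\[
m^e=\mathcal T(t-1)Y_1(1)+\int_1^t\mathcal T(t-\tau)(\alpha_0+Z)(\tau)\,d\tau+h+\mathcal R^e*h,
\]
where $h=\re I[\varphi^eU_2]+O(\delta_1/t)$.

$\bullet$ Step A (the resonant terms). The operator $\mathcal T$ annihilates odd functions, in particular $n_*$. So the terms with $Y_1(1)$ and $\alpha_0$ are $O(\delta_1/t)$. The term with $Z$ is bounded by a constant times
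\[
\delta^2\int_0^{t/2}t^{-5/4}\tau^{-3/4}d\tau+\delta^2\int_{t/2}^t(t-\tau)^{-1/2}t^{-3/2}d\tau\lesssim\frac{\delta^2}t .
\]

$\bullet$ Step B (the higher harmonics). Let $j\in\{0,\pm1\}$. For $n\ge2$ we have $|n\lambda+ij\Omega|\ge cn$ on $\Gamma$, because $\re\lambda<0$ for $x\ne0$ and $\lambda(0)=i\Omega$. Hence
\[
F=\varphi^e\sum_{n\ge2}\frac{u_nv^n}{n\lambda+ij\Omega}
\]
is an observable, and \eqref{dI} gives
\[
e^{ij\Omega t}I[\varphi^eU_2]=\tfrac d{dt}\big(e^{ij\Omega t}I[F]\big)+O(\delta^2/t).
\]
Both $I[F]$ and $I[\varphi^eU_2]$ are $O(\delta_1t^{-1/2})$. Therefore $|h|_T\lesssim\delta_1$.

$\bullet$ Step C. It remains to see that $|\mathcal R^e*h|_T\lesssim|h|_T$. Extend $h$ by zero, and split $\int\mathcal R^e(\tau)h(\cdot-\tau)\,d\tau$ at $\tau=t/2$. For $\tau\le t/2$, the shifted interval $[t-\tau,t'-\tau]$ is covered by two intervals allowed in $|h|_T$, and $\mathcal R^e$ is integrable. The part $\tau\ge t/2$ is $O(|h|_T/t)$ at every point of $[t,t']$.
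\end{proof}

\subsection{The position of the chimera}
\begin{proposition}\label{odd}
Under \eqref{H}, there is a real number $\sigma_T=O(\delta T^{-3/4})$ such that $|m^o(t)-\sigma_TJ|\lesssim\delta_1t^{-3/4}$ on $[1,T]$.
\end{proposition}
\begin{proof}
$\bullet$ Step A (odd observables). Let $F$ be an observable that is odd in $x$, so that it carries a factor $O(|x|)$. By Lemma \ref{mom},
\[
|I[F-F_1v]|+|I[F_1X_+]|\lesssim\delta_1\int_\Gamma|x|^2t^{1/4}\omega_0\,\omega\,|dx|\lesssim\delta_1t^{-5/4}.
\]
By Lemma \ref{Z}, the contribution of $\alpha_0+Z$ in \eqref{duh} is bounded by a constant times
\[
\delta^2\int_1^t\!\int_\Gamma|x|^2e^{-c|x|^2(t-\tau)}\tau^{-3/4}\omega(x,\tau)\,|dx|\,d\tau\lesssim\delta^2t^{-5/4}.
\]
To see this, integrate first in $x$ for $\tau\le t/2$, and first in $\tau$ for $\tau\ge t/2$. The contribution of $Y_1(1)-sn_*$ is $O(\delta_1t^{-3/2})$. Put
\[
\kappa_F=\re\int_\Gamma F_1n_*\,dx,\qquad \mathcal K_F(t)=\re\int_\Gamma F_1e^{\lambda t}(b_0^o)^{\mathsf T}dx=O((1+t)^{-3/2}).
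\]
Translation invariance gives $\lambda n_*+J\cdot b_0^o=0$ and $\kappa_{\varphi^oU}=J$. Hence
\begin{equation}\label{tail}
\kappa_F-\int_0^t\mathcal K_FJ\,d\tau=\re\int_\Gamma F_1e^{\lambda t}n_*\,dx=O((1+t)^{-3/2}),
\end{equation}
and \eqref{duh} yields
\begin{equation}\label{oddv}
\re I[F]=s\kappa_F+\mathcal K_F*(m^o-sJ)+O(\delta_1t^{-5/4}).
\end{equation}

$\bullet$ Step B (the position is slow). For $F=\varphi^oU$, \eqref{oddv} is a Volterra equation for $m^o-sJ$, with kernel $\mathcal K^o$ and forcing $O(\delta_1t^{-5/4})$. By Lemma \ref{lin}, there is a real function $\sigma$ with
\[
m^o=\sigma J+O(\delta_1t^{-5/4}),\qquad\sigma(1)=s,\qquad|\dot\sigma|\lesssim\delta_1t^{-5/4}.
\]
By \eqref{H}, $|\sigma|\lesssim\delta t^{-3/4}$. We insert this formula for $m^o$ in \eqref{oddv} and integrate by parts, using \eqref{tail}. For every odd observable we get
\begin{equation}\label{slave}
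\re I[F]=\kappa_F\,\sigma(t)+O(\delta_1t^{-5/4}).
\end{equation}

$\bullet$ Step C (an almost conserved quantity). Integrating the bound on $\dot\sigma$ is not enough. Let $\ell\ne0$ be a real left null vector of $I-\widehat K^o(0)$, and put
\[
F=(\ell\cdot\varphi^o)\sum_{n\ge1}\frac{u_nv^n}{n\lambda}.
\]
Then $\kappa_F=\ell\cdot(\widehat K^o)'(0)J$, which is nonzero because $\D^o$ has a simple zero at $0$. In \eqref{dI}, the real parts of the first two terms are $\ell\cdot m^o+O(\e t^{-2})$ and $-\ell\cdot\widehat K^o(0)m^o$. Their leading terms cancel, so
\[
\tfrac d{dt}\re I[F]=m^e\cdot\re I[F^-]+m^o\cdot\re I[F^+]+O(\e t^{-2}).
\]
Here $F^-$ and $F^+$ are vectors of odd and even observables, respectively. By Step B,
\[
\tfrac d{dt}\re I[F]=\sigma h+O(\delta_1t^{-7/4}),\qquad h=m^e\cdot\kappa_{F^-}+J\cdot\re I[F^+].
\]
Apply \eqref{dI} to the even observable $\sum F^+_nv^n/(n\lambda)$. By parity, the term linear in $m$ contains only $m^e$. Together with \eqref{dec} for $j=1$, this shows that $h=\dot h_1+h_2$, with $|h_1|\lesssim\delta t^{-1/2}$ and $|h_2|\lesssim\delta t^{-1}$. Integrating by parts,
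\[
\Big|\int_t^T\sigma h\,d\tau\Big|\lesssim\delta^2t^{-5/4}+\int_t^T(\delta\delta_1+\delta^2)\tau^{-7/4}d\tau\lesssim\delta_1t^{-3/4}.
\]
Now \eqref{slave} gives $|\sigma(t)-\sigma(T)|\lesssim\delta_1t^{-3/4}$, and we take $\sigma_T=\sigma(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The function $N(T)=\min_{|s|\le s_0}\|m_s\|_T$ is continuous, and $N(1)\lesssim\e$. Suppose that $N(T)\le\delta$ with $\e\le\delta\ll1$, and let $s$ attain the minimum. The phase $\vartheta$ does not depend on $s$. Hence, on $[1,T]$,
\[
m_{s-\sigma_T}=m_s-\sigma_TJ+O(\sigma_T^2+|\sigma_T||m_s|)=m_s-\sigma_TJ+O(\delta^2t^{-5/4}).
\]
Propositions \ref{even} and \ref{odd} now give $N(T)\le C_*(\delta^2+\e)$. We may take $C_*\ge1$ independent of $T$, with $N(1)\le C_*\e$. Choose $\delta=4C_*\e$, and $\e_0$ so small that $\delta^2\le\e$. Then $N(T)\le\delta$ implies $N(T)\le\delta/2$, so this bound holds for all $T$. Let $s$ be a limit point of minimizers as $T\to\infty$. Since $\|m_s\|_T$ is continuous in $s$ and nondecreasing in $T$, \eqref{H} holds for this $s$ with $T=\infty$.

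This proves \eqref{main}. Lemmas \ref{rep} and \ref{mom} with $F(w)=w^n$ give the bounds on the Fourier coefficients, and negative $n$ follow by conjugation. Finally, $\dot\vartheta=\im\av{m^e}$. Replace $\vartheta$ by $\vartheta-\im\av{\gamma_1}$. By \eqref{dec}, this changes it by $O(\e t^{-1/2})$ and makes $|\dot\vartheta|\lesssim\e/t$. \qed

\subsection{Proof of Theorem \ref{T3}}
We keep $\vartheta$ as in Section \ref{S5}, with $\delta=O(\e)$. Suppose that a pair $(s_1,\vartheta_1)$ gives the rate $o(t^{-1/2})$. Modulo $2\pi$, we then have $s_1=s$ and $\vartheta-\vartheta_1\to0$. Moreover,
\[
\tfrac d{dt}(\vartheta-\vartheta_1)=-c_0\sin(\vartheta-\vartheta_1)+o(t^{-1/2}).
\]
Hence $\vartheta-\vartheta_1$ and $m$ are $o(t^{-1/2})$. By \eqref{v}, for $0\le\tau\le2\pi/\Omega$,
\[
v(x,t+\tau)=e^{i\Omega\tau}v(x,t)+O(|x|^2|v(x,t)|)+o(t^{-1/2}).
\]
The function $\sqrt t\,|x|^2|v|$ is bounded. By \eqref{v} it tends to zero at each $x\in\Gamma$, uniformly in $\psi$. So dominated convergence gives
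\[
I[U](t+\tau)=\sum_{n\ge1}e^{in\Omega\tau}I[u_nv^n](t)+o(t^{-1/2}).
\]
The left side is $o(t^{-1/2})$ by \eqref{sc}. Taking the second Fourier coefficient in $\tau$, we get $\int_\Gamma u_2Y_2\,dx=o(t^{-1/2})$. By Lemmas \ref{part} and \ref{amp},
\[
Y_2(x,t)=e^{-2\mu(t-1)}\big(Y_2(0,t)+O(\e|x|)\big)+O(\e^2\omega).
\]
Since $u_2(0)\ne0$, Laplace's method yields $\limsup_{t\to\infty}|Y_2(0,t)|\lesssim\e^2$.

At $x=0$ the flow of \eqref{v} is an automorphism of the disc. By Lemma \ref{amp}, it is $O(\e)$-close to a rotation. Thus $|Y_2(0,t)|=|Y_2(0,1)|+O(\e^2)$. Finally, $Y_2(0,1)$ is the integral of $v^2$ against $f_0(s,\cdot)$, which differs from the integral in \eqref{gen} by $O(\e^2)$. This contradicts \eqref{gen} when $C'$ is large. \qed

\section{Conclusion}\label{S7}
We have shown that identical oscillators on a ring can settle into a stable coexistence of locking and drift in the full K-S equation. The Ott--Antonsen reduction supplies a spectral criterion that is sufficient for kinetic stability. The relaxation rate, however, is set by the higher harmonics at the center of the drifting arc, which that reduction does not treat as independent.

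Three questions remain. First, we have verified spectral stability only for small $A$ and $\beta/A$, and it would be useful to follow it along the whole branch. Second, our theorem is local. It does not cover data with a single phase at each drifting site, for which the central harmonics are not small. Third, chimeras on finite rings are observed to collapse after a long time \cite{WO}, and their lifetime is not addressed here.

\appendix
\section{Proof of Lemma \ref{rep}}\label{AppA}
For a given field the transport is linear. We split the initial measure into $f_*(\cdot+s)$, the part of the perturbation cut off by $\chi$, and the rest.

$\bullet$ Step A (the chimera). This part contributes $\int_\T\varphi F(w)\,dx$, where $w(x,t)$ is the characteristic issued from $z_*(x+s)$. Until it blows up, $w$ is continuous on $\Sigma$ and holomorphic inside. It is bounded by $1$ on $\T$. On $\Gamma$ it equals $z_*+U(v^\circ)$, which is bounded by \eqref{pa}. By the maximum principle there is no blow-up, and Cauchy's theorem moves the integral to $\Gamma$.

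$\bullet$ Step B (the center). Let $x=k+iy\in\Sigma$ with $|k|\le x_0$ and $y\ne0$, so that $|y|\le|k|$. For $t\le k^{-2}$, \eqref{pa} gives $|v^\psi|\le1+C\delta$. At $t=k^{-2}$, consider the function
\[
x'\mapsto e^{\mu(x')(t-1)}v^\psi(x',t)/v^\psi(0,t).
\]
It is holomorphic and equal to $1+O(\delta)$ on $|x'|\le3|k|$, and it has modulus one on the real axis. By Cauchy's estimate, its modulus at $x$ is at most $1+C\delta|y/k|$. With \eqref{mu}, this gives $|v^\psi(x,k^{-2})|\le1-c|y/k|$.

For real $x$, the field $m\cdot B$ is tangent to the unit circle. So for $t\ge k^{-2}$, the outward component of \eqref{v} on that circle is at most $-c|ky|+C\delta|y|t^{-1/2}\le-c|ky|/2$. By Lemma \ref{contr}, $v^\psi$ then stays in the disc. Altogether, for all times,
\[
|v^\psi-v^{\psi'}|\lesssim|y|^{-1}e^{-cy^2t}.
\]
We now move the integral to $\Gamma$ by the Cauchy--Green formula. Since $\varrho$ has zero mean, \eqref{ext} bounds the error by $C\e\iint|y|^3e^{-cy^2t}\,dy\,dk\lesssim\e t^{-2}$.

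$\bullet$ Step C (a monotone coordinate away from the center). We must show that the rest is $O(\e t^{-2})$. Undo the translation by $s$. The vector field remains $O(\delta)$-close to the stationary one, $V_*(x)$. By a partition of unity, we may replace $\varphi(1-\chi)$ by a smooth function $\chi_1$ supported near one site $x_1\ne0$.

The fields $(a_0-\re(a_1e^{-i\theta}))\partial_\theta$ form a Lie algebra isomorphic to $\mathfrak{sl}_2(\R)$, with invariant form $a_0^2-|a_1|^2$. We have $(V_*,V_*)=Q$, and the range of $\operatorname{ad}V_*$ is $V_*^\perp$. At $x_1$, the plane
\[
\partial_xV_*+V_*^\perp=\{Y:(Y,V_*)=\partial_xQ/2\}
\]
contains a field without zeros. If $x_1\ne\pi$, take $(\partial_xQ/2\Delta)\partial_\theta$. If $x_1=\pi$, then $Q<0$, so $V_*^\perp$ contains a vector of positive square.

Therefore, for a suitable $Y$, conjugation by the automorphisms $\Phi_x=\exp((x-x_1)Y)$ makes the $x$-derivative of the angular velocity nonzero for all $\theta$. This persists near $x_1$ and for the perturbed field. It follows that on a small rectangle on one side of the real axis, the conjugated field has outward component at most $-c|y|$ on the unit circle. For $x_1\ne\pi$, this is the side of $\Sigma$. Let $M_t$ be the conjugated flow, and put
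\[
h(x,w)=F(\Phi_xM_tw)-F(\Phi_xM_t0)=\sum_{j\ge1}h_j(x)w^j .
\]
This function is holomorphic in $(x,w)$. By Lemma \ref{contr} and Cauchy's estimates,
\[
|h|+|\partial_wh|\lesssim\frac{e^{-c|y|t}}{1-|w|},\qquad|h_j|\lesssim e^{-c|y|t}.
\]

$\bullet$ Step D (mixing). Since $f_0-f_*$ has zero mass at each site, the quantity to be estimated is
\[
\int\chi_1\Big((1-a)h(x,w_0)-h(x,w_*)+\sum_{j\ge1}h_jg_j\Big)dx .
\]
Here $w_*=\Phi_x^{-1}z_*$, $w_0=\Phi_x^{-1}(z_*e^\xi)$ and $g_j=\int(\Phi_x^{-1}e^{i\theta})^jg\,d\theta$.

The $g_j$ are Fourier coefficients of a $C^5$ density, so $\sum\|\chi_1g_j\|_{C^2}\lesssim\e$. Extend $\chi_1g_j$ as in \eqref{ext}, but only to first order. The Cauchy--Green formula on the rectangle bounds the series by $C\e(e^{-ct}+\int|y|e^{-c|y|t}dy)\lesssim\e t^{-2}$.

For the other two terms, extend $\chi_1$, $a$ and $\xi$ as in \eqref{ext}. In the rectangle, $w_*$ is the attracting zero of a Lipschitz field whose inward component on the circle is at least $c|y|$. Hence $1-|w_*|\gtrsim|y|$. The map $w\mapsto\Phi_x^{-1}(e^{\xi}\Phi_xw)$ is $O(\e)$-close to the identity in $C^1$, as a function of $(x,w)$. For real $x$ it maps the disc into itself. Therefore
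\[
1-|w_0|\ge\tfrac12(1-|w_*|)-C\e|y|\gtrsim|y|,\qquad|w_0-w_*|\lesssim\e,\qquad|\bar\partial w_0|\lesssim\e y^4 .
\]
So the extended integrand is $O(\e|y|^{-1}e^{-c|y|t})$, and its $\bar\partial$-derivative is $O(\e|y|^3e^{-c|y|t})$. It is continuous up to the real axis. The Cauchy--Green formula again gives $O(\e t^{-2})$. \qed

\section{Proof of Lemma \ref{lin}}\label{AppB}
The modulation of the phase adds $-iw\im\av m$ to \eqref{ric}. Thus $\widehat{\mathcal K}h=\widehat Kh+\Xi\im\av h$ for $h\in\R^6$. By \eqref{sym},
\[
I-\widehat{\mathcal K}=(I-\widehat K)\big(I+p^{-1}(iH_*)\otimes\im\av\cdot\big).
\]
Hence $\mathcal K^o=K^o$. The matrix $L=I-\widehat{\mathcal K}^e$ has determinant $(1+c_0/p)\D^e$, which has no zero in the closed right half-plane.

By spectral stability and \eqref{dexp}, there is a closed contour with the following properties. It lies in $\{\re p<0\}$ except for corners at $\pm i\Omega$. Near $i\Omega$ it follows the rays $\arg q=\pm(\frac\pi2+\theta_0)$, and it is symmetric under conjugation. Outside it, $(I-\widehat{\mathcal K})^{-1}$ is holomorphic, except for a simple pole of the odd block at $0$. The residue $\Pi$ there has range $\ker(I-\widehat K^o(0))=\R J$.

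Consider a function that is holomorphic outside this contour and $O(1/p)$ at infinity. Suppose it equals a constant plus $O(|p\mp i\Omega|^\gamma)$ at the corners, with $\gamma>-1$. Integration along the contour shows that its inverse Laplace transform is $O((1+t)^{-1-\gamma})$. By symmetry, we need only examine the corner $i\Omega$.

In the odd block, Lemma \ref{thr} and $d^o\ne0$ give $\gamma=\frac12$. In the even block, put $\phi=\varphi^eu_1$. Then
\[
L=-\tfrac12c_*q^{-1/2}\phi(0)b_0^e(0)^{\mathsf T}+L_0+O(|q|^{1/2}).
\]
The singular part has rank one, so every minor of $L$ has the form $q^{-1/2}(\text{const}+O(|q|^{1/2}))$. Since $d^e\ne0$, Cramer's rule gives $L^{-1}=\text{const}+O(|q|^{1/2})$. This proves the bounds on $\mathcal R$.

The condition $d^e\neq0$ also forces $b_0^e(0)\ne0$. Inserting the two expansions in $L^{-1}L=I$, we find
\[
L^{-1}\phi(0)=q^{1/2}\big(\text{const}+O(|q|^{1/2})\big).
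\]
The Laplace transform of $\mathcal T(\cdot)F$ is $\frac12L^{-1}(\mathcal C_{\phi F}+\mathcal C_{\phi F}^\sharp)$. The function $\mathcal C_{\phi F}^\sharp$ is holomorphic near $i\Omega$ and bounded by $C\|F\|_{L^1}$. Since $\phi(x)-\phi(0)=O(|x|^2)$,
\[
\frac{|L^{-1}\phi(x)|}{|q+\mu|}\lesssim\frac{|q|^{1/2}+|x|^2}{|q|+|x|^2}\lesssim|q|^{-1/2}.
\]
This gives the $L^1$ estimate, with $\gamma=-\frac12$. For the other estimate, Lemma \ref{thr} and $\int_\Gamma|x|^{1/2}(|q|+|x|^2)^{-1}|dx|\lesssim|q|^{-1/4}$ give
\[
\mathcal C_{\phi F}=\phi(0)\big(c_*F(0)q^{-1/2}+O([F]|q|^{-1/4})\big)+\text{const}+O([F]|q|^{1/2}),
\]
where the constant is $O([F])$. Multiplying by $L^{-1}$, we obtain a constant plus $O([F]|q|^{1/4})$. Thus $\gamma=\frac14$. \qed

\end{document}
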